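\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\def\bK{\mathbb{K}}
\def\bP{\mathbb{P}}
\def\bS{\mathbf{S}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Brill--Noether existence with flags of secants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a flag of linear spaces $\bP^{s_1}\subset\cdots\subset\bP^{s_m}$ in $\bP^r$. We determine exactly when a general curve of genus $g$ has a non-degenerate map of degree $d$ to $\bP^r$ that meets each member of the flag with prescribed multiplicity, and is unobstructed as a map to the iterated blow-up. The answer is that one Brill--Noether number for each subflag must be non-negative. For $m=1$, this is a recent theorem of Cela and Lian. Our proof does not use that case, treats all flags uniformly, and works in every characteristic.
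\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $\bK$ of arbitrary characteristic. By the Brill--Noether theorem \cite{kl,gh}, a general curve $C$ of genus $g$ has a non-degenerate map of degree $d$ to $\bP^r$ precisely when
\[
\rho(g,r,d):=g-(r+1)(g-d+r)\ge0.
\]
A classical refinement asks in addition that some linear space $\bP^s\subset\bP^r$ be $k$-secant to the curve. Existence results in various ranges were found by Coppens--Martens \cite{cm} and Farkas \cite[Theorem 0.5]{farkas}. Cela and Lian recently settled the problem.

\begin{theorem}\cite{cl}\label{thm:cl}
Let $C$ be a general curve of genus $g$, and let $0\le s\le r-2$. There is a non-degenerate map $f\colon C\to\Bl_{\bP^s}\bP^r$ of degree $d$, meeting the exceptional divisor with multiplicity $k$ and with $H^1(C,f^*T_{\Bl_{\bP^s}\bP^r})=0$, if and only if the three numbers
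\[
\rho(g,r,d),\qquad \rho(g,r,d)+(r-s)(s+1)-(r-s-1)k,\qquad \rho(g,r-s-1,d-k)
\]
are non-negative.
\end{theorem}

Cela and Lian ask more broadly for a Brill--Noether theory of maps to toric varieties, see \cite[\S1]{cl}. A sharp existence theorem has since been proved for quadrics \cite{lian}. In this paper, we extend Theorem \ref{thm:cl} from one linear space to an arbitrary flag of linear spaces. This gives a sharp existence theorem, in every genus and degree, for a class of toric varieties of unbounded dimension and Picard rank.

Fix linear spaces $\Lambda_1\subset\cdots\subset\Lambda_m\subset\bP^r$ of dimensions $0\le s_1<\cdots<s_m\le r-2$. Let $X$ be obtained from $\bP^r$ by blowing up $\Lambda_1$, then the proper transform of $\Lambda_2$, and so on, with exceptional divisors $E_1,\ldots,E_m$. A map $f\colon C\to X$ has \emph{degree} $(d;k_1,\ldots,k_m)$ if $\deg f^*\cO_{\bP^r}(1)=d$ and $\deg f^*\cO(E_l)=k_l$. We borrow the following terms from \cite{cl}.

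\begin{definition}
A map $f\colon C\to X$ is \emph{non-degenerate} if its image in $\bP^r$ lies in no hyperplane. A non-degenerate map is \emph{nice} if $H^1(C,f^*T_X)=0$.
\end{definition}

Thus, a non-degenerate map to $X$ is a non-degenerate map to $\bP^r$ for which each $\Lambda_l$ is exactly $(k_1+\cdots+k_l)$-secant. Projection from $\Lambda_l$ gives a map $C\to\bP^{r_l}$ of degree $d_l$, where
\[
r_l:=r-s_l-1,\qquad d_l:=d-k_1-\cdots-k_l,\qquad (r_0,d_0):=(r,d).
\]
For a non-empty subset $I=\{i_0<\cdots<i_n\}\subset\{0,\ldots,m\}$, define
\[
\rho_I:=\rho(g,r_{i_0},d_{i_0})+\sum_{j=1}^n\Big[(r_{i_j}+1)(r_{i_{j-1}}-r_{i_j})-r_{i_j}(d_{i_{j-1}}-d_{i_j})\Big].
\]
This is the expected number of moduli of the nested linear series indexed by $I$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $C$ be a general curve of genus $g$, and let $d,k_1,\ldots,k_m\ge0$. The following are equivalent.
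\begin{enumerate}
\item[(a)] There is a nice map $f\colon C\to X$ of degree $(d;k_1,\ldots,k_m)$.
\item[(b)] The space of non-degenerate maps $f\colon C\to X$ of this degree has an irreducible component of the expected dimension $\chi(C,f^*T_X)$.
\item[(c)] We have $\rho_I\ge0$ for every non-empty $I\subset\{0,\ldots,m\}$.
\end{enumerate}
\end{theorem}

The substance of the theorem is that (c) implies (a). When $m=1$, the numbers $\rho_{\{0\}},\rho_{\{0,1\}},\rho_{\{1\}}$ are those of Theorem \ref{thm:cl}, of which we obtain an independent proof. When $m\ge2$, there are obstructions that cannot be seen from a single secant plane of the curve or of its projections.

\begin{example}\label{eg:intro}
Let $\Lambda_1\subset\Lambda_2\subset\bP^3$ be a point and a line, and take $(k_1,k_2)=(2,3)$. We are asking for a space curve with a double point lying on a $5$-secant line. If $d=g$, then $\rho_I=g-11-|I|$ for every $I$. Hence, a nice map exists if and only if $g\ge14$. For $g=13$, every inequality of Theorem \ref{thm:cl} holds for each of the three pairs of linear series involved, but there is no nice map.
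\end{example}

\begin{remark}
When $m=1$ and the characteristic is zero, every component of the space of non-degenerate maps has the expected dimension \cite[Theorem 0.1]{farkas}, so (b) only says that this space is non-empty. We do not know whether the same is true for $m\ge2$. We also do not answer the question, raised in \cite{cl} for $m=1$, of whether every non-degenerate map from a general curve is nice.
\end{remark}

The proof of Theorem \ref{thm:cl} in \cite{cl} attaches rational curves to stable maps, and then deals with several terminal families by Serre duality. We instead build a flag of linear series on a pointed curve, attaching one elliptic or rational component at a time. The use of elliptic chains goes back to Welters \cite{welters}, see also \cite{osserman}, and inclusions of two limit linear series were studied in \cite{chz}. Our smoothing argument, a count of equations on a space of frames, is modeled on that of Eisenbud--Harris \cite{eh}.

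The new difficulty is one of economy. An elliptic component ordinarily absorbs one Brill--Noether condition, and can absorb one more for each secant point placed on it. To reach the bound (c), the secant points of all $m$ linear spaces must be distributed optimally, while all $m+1$ linear series remain nested. We call such a distribution a \emph{schedule}.

In \S\ref{sec:prelim}, we fix notation and prove that (c) is necessary. In \S\ref{sec:steps}, we show that a schedule produces a nice map. After two reductions in \S\ref{sec:reductions}, we construct schedules in \S\ref{sec:schedules}.

\section{Preliminaries}\label{sec:prelim}

We allow $m=0$, in which case $X=\bP^r$ with $r\ge1$. The indices $0,\ldots,m$ are called \emph{levels}. Put
\[
a_l:=r_l+1,\qquad c_l:=g-d_l+r_l,\qquad b_l:=a_{l-1}-a_l,\qquad e_l:=c_l-c_{l-1}.
\]
Then $a_l\ge2$, $b_l\ge1$ and $k_l=b_l+e_l$. In this notation,
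\begin{equation}\label{eq:rho}
\rho_I=g-a_{i_0}c_{i_0}-\sum_{j=1}^n a_{i_j}(c_{i_j}-c_{i_{j-1}})+d_{i_0}-d_{i_n}.
\end{equation}
We write $\rho_\bullet:=\rho_{\{0,\ldots,m\}}$. Intervals $[i,j]$ are intervals of integers.

\subsection{Flags of linear series}

Choose coordinates on $\bP^r$ so that each $\Lambda_l$ is the zero locus of $a_l$ of them. The level $l(x)$ of a coordinate $x$ is the largest $l$ such that $x$ vanishes on $\Lambda_l$, where $\Lambda_0=\emptyset$.

\begin{definition}
A \emph{flag} on a smooth curve $C$ consists of a line bundle $L$ of degree $d$, effective divisors $D_l$ of degree $k_l$, and subspaces $V_0\supset\cdots\supset V_m$ of $H^0(L)$ with
\[
\dim V_l=a_l,\qquad V_l\subset H^0(L_l),\qquad L_l:=L(-D_1-\cdots-D_l).
\]
It is \emph{base-point-free} if each $V_l$ generates $L_l$. A \emph{basis} of the flag is a tuple $(s_x)$, indexed by the coordinates, such that the $s_x$ with $l(x)\ge l$ span $V_l$. A \emph{frame} is a basis taken up to rescaling each $s_x$.
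\end{definition}

The frames of a given flag form a smooth variety of dimension $\Phi:=\sum_x(a_{l(x)}-1)$.

The projections from the $\Lambda_l$ embed $X$ in $\prod_l\bP^{r_l}$, and a non-degenerate map $f\colon C\to X$ is the same as a base-point-free flag together with a basis up to a common scalar. Let $\cM(C,X)$ be the scheme of such maps. Since $-K_X=(r+1)H-\sum(a_l-1)E_l$, its expected dimension is
\begin{equation}\label{eq:chi}
\chi(C,f^*T_X)=\sum_xd_{l(x)}+\sum_lk_l+r(1-g)=\rho_\bullet+\Phi+r.
\end{equation}
The map $f$ is nice if and only if $\cM(C,X)$ is smooth of this dimension at $f$. In particular, (a) implies (b) in Theorem \ref{thm:main}.

Nice maps deform with the curve, so the curves having one form an open substack of $\cM_g$. To prove (a), it is therefore enough to find a nice map from one curve, defined over any algebraically closed extension of $\bK$. We will enlarge $\bK$ freely.

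\subsection{Necessity}

Let $Z_x$ be the divisor of $s_x$ as a section of $L_{l(x)}$. A framed flag is determined by the point $(Z_x,D_l)$ of the product of symmetric powers
\[
Q:=\prod_xC^{(d_{l(x)})}\times\prod_lC^{(k_l)}.
\]
The $r+1$ divisors $Z_x+D_1+\cdots+D_{l(x)}$ must be linearly equivalent. Comparing each with that of a fixed coordinate of level $m$ gives a morphism $\alpha\colon Q\to\Pic^0(C)^r$, and $\cM(C,X)$ is a $\mathbb{G}_m^r$-torsor over an open subset of $\alpha^{-1}(0)$.

\begin{lemma}\label{lem:necessity}
In Theorem \ref{thm:main}, (b) implies (c).
\end{lemma}

\begin{proof}
Let $f$ be a general point of a component of the expected dimension. The image $X_I$ of $X$ in $\prod_{l\in I}\bP^{r_l}$ is an iterated blow-up of $\bP^{r_{i_0}}$ of the same kind, and $f$ induces a non-degenerate map $f_I\colon C\to X_I$. Define $Q_I,\alpha_I,\Phi_I$ accordingly. Forgetting and adding divisors gives a morphism $\beta\colon Q\to Q_I$ taking the point of $f$ to that of $f_I$, and $\alpha_I\circ\beta$ consists of $r_{i_0}$ of the components of $\alpha$.

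At the point of $f$, the fiber $\alpha^{-1}(0)$ has codimension $rg$, so $\beta^{-1}(\alpha_I^{-1}(0))$ has codimension $r_{i_0}g$. As $Q_I$ is smooth, pulling back by $\beta$ cannot increase codimension. Therefore, $\cM(C,X_I)$ has the expected dimension $\rho_I+\Phi_I+r_{i_0}$ at $f_I$. Changing the basis moves $f_I$ in a family of dimension $\Phi_I+r_{i_0}$, so $\rho_I\ge0$.
\end{proof}

\subsection{Pointed flags}

A \emph{shape} $\bS$ consists of integers $\gamma,\sigma_1,\ldots,\sigma_m\ge0$ and sets of integers $S_0\supset\cdots\supset S_m$ with $|S_l|=a_l$. We label the elements of $S_0$ as $\delta_x$, in such a way that $S_l=\{\delta_x: l(x)\ge l\}$.

Let $(C,p)$ be a smooth pointed curve of genus $\gamma$. A \emph{pointed flag} of shape $\bS$ consists of a line bundle $L$ of degree $0$, effective divisors $D_l$ of degree $\sigma_l$ on $C\setminus p$, and nested spaces $V_l\subset H^0(C\setminus p,L_l)$, such that $S_l$ is the set of pole orders of $V_l$ at $p$. A frame is \emph{adapted} if $s_x$ has pole order $\delta_x$. The adapted frames form an affine space of dimension
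\[
\phi(\bS):=\#\{(x,x'): l(x')\ge l(x),\ \delta_{x'}<\delta_x\}.
\]

As above, pointed flags with an adapted frame are parameterized by a scheme $F(C,p;\bS)$. It is cut out in a product of symmetric powers of $C\setminus p$ by the $r\gamma$ local equations saying that the class of $Z_x+D_1+\cdots+D_{l(x)}-\delta_xp$ is independent of $x$. Its expected dimension is $\rho(\bS)+\phi(\bS)$, where
\[
\rho(\bS):=\sum_x(\delta_x-\sigma_1-\cdots-\sigma_{l(x)})+\sum_l\sigma_l-r\gamma-\phi(\bS).
\]

\begin{definition}
The shape $\bS$ is \emph{realizable} if, for some $(C,p)$, the scheme $F(C,p;\bS)$ has a point at which it is smooth of the expected dimension, and at which each $V_l$ generates $L_l$ on $C\setminus p$.
\end{definition}

The \emph{initial shape} has $\gamma=\sigma_l=0$ and $S_l=[0,a_l-1]$. It has $\rho(\bS)=0$, and is realized on $(\bP^1,\infty)$ by the spaces of polynomials of degree less than $a_l$. The \emph{final shape} has $\gamma=g$, $\sigma_l=k_l$ and $S_l=[d-a_l+1,d]$. It has $\rho(\bS)=\rho_\bullet$.

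\begin{lemma}\label{lem:final}
If the final shape is realizable, then a nice map exists.
\end{lemma}

\begin{proof}
Replacing $L$ by $L(dp)$ gives a base-point-free flag in which $p\notin D_l$ and $V_l$ has vanishing orders $0,\ldots,a_l-1$ at $p$. These are open conditions on flags. Hence, near our flag, the space of flags equipped with both an adapted frame and a basis up to a common scalar is smooth over $\cM(C,X)$, of relative dimension $\phi(\bS)$. It is also smooth over $F(C,p;\bS)$, of relative dimension $\Phi+r$. So $\cM(C,X)$ has a smooth point of dimension $\rho_\bullet+\Phi+r$, and we conclude by \eqref{eq:chi}.
\end{proof}

\section{Inductive steps}\label{sec:steps}

\subsection{Setup}

We call the numerical data \emph{complete} if $0\le c_0\le\cdots\le c_m$, and assume this throughout the section.

For integers $a\ge2$ and $N\ge0$, write $N=a\kappa+\eta$ with $0\le\eta\le a$, and set
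\[
\Sigma_a(N):=\big([-1,a-1]\setminus\{\eta-1\}\big)-\kappa.
\]
This does not depend on the way $N$ is written. We have $\Sigma_a(0)=[0,a-1]$, and if $\eta<a$, then $\Sigma_a(N+1)$ is obtained from $\Sigma_a(N)$ by lowering the element $\eta-\kappa$ by one. Thus, the elements are lowered one at a time from the bottom to the top, and the process then starts again.

A \emph{state} is a tuple $(\gamma;N_0,\ldots,N_m;\sigma_1,\ldots,\sigma_m)$ of non-negative integers for which the sets
\[
S_l:=\gamma+\sigma_1+\cdots+\sigma_l+\Sigma_{a_l}(N_l)
\]
are nested, that is,
\begin{equation}\label{eq:nested}
\sigma_l+\Sigma_{a_l}(N_l)\subset\Sigma_{a_{l-1}}(N_{l-1})\qquad\text{for }l=1,\ldots,m.
\end{equation}
A state determines a shape. When $N_l$ increases by one, we say that level $l$ \emph{moves}, and the element of the old set $S_l$ that is lowered is its \emph{pivot}. When $\sigma_l$ increases by one, we say that level $l$ \emph{shifts}.

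\begin{definition}\label{def:step}
A \emph{step} is a passage from one state to another of one of the following kinds.
\begin{enumerate}
\item[(E)] In an \emph{elliptic step}, $\gamma$ increases by one, some set of levels moves, and some set $Y$ of levels shifts. Either set may be empty. Cutting $[0,m]$ between $l-1$ and $l$ for each $l\in Y$ divides it into \emph{blocks}. A block is \emph{active} if it contains a moving level. We require that moving levels in the same block have the same pivot. The \emph{freedom} of the step is the number of inactive blocks.
\item[(R)] In a \emph{rational step}, one level shifts and nothing else changes. The freedom of the step is $1$.
\end{enumerate}
A \emph{schedule} is a sequence of steps from the zero state to $(g;a_0c_0,\ldots,a_mc_m;k_1,\ldots,k_m)$, in which the total number of active blocks is $a_0c_0+\sum_{l\ge1}a_le_l$.
\end{definition}

A schedule leads from the initial shape to the final shape. By \eqref{eq:rho}, the sum of the freedoms of its steps is
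\begin{equation}\label{eq:freedom}
g+\sum_lk_l-a_0c_0-\sum_{l\ge1}a_le_l=\rho_\bullet.
\end{equation}
The goal of this section is the following.

\begin{proposition}\label{prop:schedule_nice}
If a schedule exists, then a nice map exists.
\end{proposition}

\subsection{Flags on the new component}

Fix a step from a shape $\bS$ to a shape $\bS'$, with freedom $t$ and with set of shifting levels $Y$. For an elliptic step, let $(R,q,p)$ be a two-pointed curve of genus $1$ with $q-p$ not torsion. For a rational step, let $(R,q,p)=(\bP^1,0,\infty)$. Write $R^\circ:=R\setminus\{p,q\}$.

\begin{lemma}\label{lem:local}
There are a line bundle $L$ of degree $0$ on $R$, points $y_l\in R^\circ$ for $l\in Y$, and nested spaces
\[
V_l\subset H^0(R^\circ,L_l),\qquad L_l:=L\Big(-\sum_{j\in Y,\ j\le l}y_j\Big),
\]
such that $V_l$ generates $L_l$ on $R^\circ$, has vanishing orders $S_l$ at $q$, and has pole orders $S'_l$ at $p$.
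\end{lemma}

\begin{proof}
For a rational step shifting level $j$, take $y_j=1$. Let $V_l=\langle z^\delta:\delta\in S_l\rangle$ for $l<j$, and $V_l=(z-1)\langle z^\delta:\delta\in S_l\rangle$ for $l\ge j$. These are nested because $S_{j-1}$ contains both $S_j$ and $S_j+1$.

Now consider an elliptic step. Let $\widetilde S_l$ be $S_l$ with its pivot lowered if level $l$ moves, and $S_l$ otherwise. That the sets $S'_l$ are nested means that
\begin{equation}\label{eq:after}
\widetilde S_l\subset\widetilde S_{l-1}\ \text{ if }l\notin Y,\qquad \widetilde S_l+1\subset\widetilde S_{l-1}\ \text{ if }l\in Y.
\end{equation}

\emph{The line bundles.} Choose $A_l\in\Pic^0(R)$ depending only on the block of $l$. On an active block with pivot $\epsilon$, take $A_l=\cO(\epsilon(q-p))$. On the inactive blocks, make general choices. For $l\in Y$, define $y_l$ by $A_l\cong A_{l-1}(p-y_l)$.

We claim that $y_l\ne p,q$. This is clear unless the blocks of $l-1$ and $l$ are both active, say with pivots $\epsilon$ and $\epsilon'$. In that case, let $j$ be a moving level of the first block. We have $\epsilon'\in S_j$, and also $\epsilon'\in\widetilde S_j$ by \eqref{eq:after}. Hence $\epsilon'\ne\epsilon,\epsilon-1$, and the claim follows from $y_l\sim p+(\epsilon-\epsilon')(q-p)$.

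Put $L=A_0$, so that $A_l=L_l(v_lp)$ with $v_l=|Y\cap[1,l]|$. As $S'_l=\widetilde S_l+1+v_l$, we need $V_l$ to have pole orders $\widetilde S_l+1$ when viewed as a space of sections of $A_l$.

\emph{The sections.} Call a maximal interval of $S_l$ a \emph{run}, and define
\begin{equation}\label{eq:V}
V_l:=\sum_{\text{runs }[i,j]\text{ of }S_l}H^0\big(R,A_l((j+1)p-iq)\big).
\end{equation}
By Riemann--Roch, the summand for $[i,j]$ has vanishing orders $i,\ldots,j$ at $q$, unless $A_l\cong\cO((j+1)(q-p))$. Its pole orders at $p$ are $i+1,\ldots,j+1$, except that $i+1$ is replaced by $i$ if $A_l\cong\cO(i(q-p))$. This gives the required orders if level $l$ moves, because the pivot is the least element of a run. It also does so if the block of $l$ is inactive.

Suppose instead that $l$ does not move, but that a level $l'$ of its block moves with pivot $\epsilon$. By \eqref{eq:after} and the nesting of the old sets, $S_l$ contains both of $\epsilon-1,\epsilon$ if $l<l'$, and neither if $l>l'$. So neither exception occurs, and the orders are again as required.

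Since $a_l\ge2$, the space $V_l$ contains either a complete series of degree at least $2$, or sections of two distinct line bundles of degree $1$. It therefore has no base point on $R^\circ$.

\emph{The inclusions.} If $l\notin Y$, then $V_l\subset V_{l-1}$ because each run of $S_l$ lies in a run of $S_{l-1}$. If $l\in Y$, then the summand $W$ of $V_l$ for $[i,j]$ lies in $W^+:=H^0(A_{l-1}((j+2)p-iq))$. If $j+1\in S_{l-1}$, then $W^+\subset V_{l-1}$. In any case, the hyperplane $W^-:=H^0(A_{l-1}((j+1)p-iq))$ of $W^+$ lies in $V_{l-1}$.

It remains to treat the case where $j+1\notin S_{l-1}$ and $W\not\subset W^-$. Then $j\in\widetilde S_l$, so $j+1\in\widetilde S_{l-1}$ by \eqref{eq:after}. Thus, level $l-1$ moves with pivot $j+2$. The non-zero section of $A_{l-1}((j+2)(p-q))$ lies in $V_{l-1}$ and in $W^+\setminus W^-$, so again $W^+\subset V_{l-1}$.
\end{proof}

Fix a large integer $n$. We parameterize data as in Lemma \ref{lem:local} together with two frames: a frame $(s_x)$ with vanishing orders $\delta_x$ at $q$, and a frame $(s'_x)$ with pole orders $\delta'_x$ at $p$. The first frame is recorded by the $y_l$ and the divisors $Z_x\subset R\setminus q$ of the sections $s_x$ of $L_{l(x)}(np-\delta_xq)$, subject to $r\cdot g(R)$ equations. The second frame adds $\Phi$ parameters and $\sum_x(n-\delta'_x)$ equations. We obtain a scheme $F(R)$ of expected dimension
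\begin{equation}\label{eq:FR}
\rho(\bS')-\rho(\bS)+\big(\Phi-\phi(\bS)\big)+\phi(\bS').
\end{equation}

\begin{lemma}\label{lem:tangent}
At a point given by the construction in Lemma \ref{lem:local}, the tangent space of $F(R)$ has dimension at most $t+(\Phi-\phi(\bS))+\phi(\bS')$. In particular, $\rho(\bS')-\rho(\bS)\le t$.
\end{lemma}

\begin{proof}
In a first-order deformation, $V_l$ becomes a free $\bK[\varepsilon]$-module with two bases, which have the prescribed orders at $q$ and at $p$ respectively. Let $[i,j]\subset S_l$, and let $j'\in S'_l$ correspond to $j$ under the increasing bijection $S_l\to S_l'$. The elements of $V_l$ with pole order at most $j'$ at $p$ and vanishing order at least $i$ at $q$ form the kernel of a map of free modules whose ranks differ by $j-i+1$. This kernel has length at least $2(j-i+1)$.

For an elliptic step, apply this to the runs. Comparing lengths shows that \eqref{eq:V} continues to hold, so the deformation of $V_l$ is determined by that of $A_l$. If level $l$ moves with pivot $\epsilon$, apply it also to $[\epsilon,\epsilon]$. The section of the trivial bundle $A_l(\epsilon(p-q))$ then extends, so $A_l$ deforms trivially. The $A_l$ determine the $y_l$, and are equal within a block. Hence $(L,y_l,V_l)$ has at most $t$ first-order parameters. For a rational step, taking $i=j$ shows that the $V_l$ are determined by the one secant point, with the same conclusion.

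When $(L,y_l,V_l)$ is fixed, the two frames vary in affine spaces of dimensions $\Phi-\phi(\bS)$ and $\phi(\bS')$. This proves the bound. The last statement follows because the dimension of the tangent space is at least \eqref{eq:FR}.
\end{proof}

\subsection{Smoothing}

\begin{lemma}\label{lem:smoothing}
If $\bS$ is realizable and $\rho(\bS')-\rho(\bS)=t$, then $\bS'$ is realizable.
\end{lemma}

\begin{proof}
Let $(C,p_0)$ realize $\bS$, and glue $p_0$ to $q\in R$. Let $\cC\to B=\Spec\bK[[u]]$ be a smoothing of $C\cup R$ with regular total space, and extend $p\in R$ to a section. As $C\cup R$ is of compact type, $\Pic^0(\cC/B)$ is an abelian scheme, with special fiber $\Pic^0(C)\times\Pic^0(R)$.

Adding the divisors of the framed flag on $C$ to those of a point of $F(R)$ as in Lemma \ref{lem:tangent} gives divisors $Z_x,D_l$ in the smooth locus of $C\cup R$. Their deformations in $\cC$ are parameterized by a smooth $B$-scheme. For each such deformation, the line bundles
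\[
\cO_{\cC}\big(Z_x+D_1+\cdots+D_{l(x)}-np+\delta_xC\big)
\]
have degree $0$ on both components. Impose the $r\gamma'$ equations saying that they are all isomorphic to one line bundle $\cL$. Locally on the resulting scheme, we obtain sections $s_x$ of $\cL(np-\delta_xC)$, whose restrictions to $R$ are linearly independent. Adjoin a second frame $(s'_x)$ of the flag that they span, and impose the $\sum_x(n-\delta'_x)$ equations saying that $s'_x$, as a rational section of $\cL$, has pole order at most $\delta'_x$ along $p$.

We have defined a scheme $\cF\to B$ of expected relative dimension $\rho(\bS')+\phi(\bS')+\Phi$. Near the given point, its special fiber is $F(C,p_0;\bS)\times F(R)$. By Lemma \ref{lem:tangent}, the tangent space of this fiber has dimension at most
\[
\rho(\bS)+t+\Phi+\phi(\bS')=\rho(\bS')+\phi(\bS')+\Phi.
\]
Therefore, $\cF\to B$ is smooth of the expected relative dimension at our point, and has a section through it.

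Let $C'$ be the geometric generic fiber of $\cC$. Along the section, $D_l$ avoids $p$ and $s'_x$ has pole order exactly $\delta'_x$, because this is so on the special fiber. The open subset of the geometric generic fiber of $\cF$ where these conditions hold is the bundle of frames over $F(C',p;\bS')$, which is smooth of relative dimension $\Phi$. We thus obtain a point at which $F(C',p;\bS')$ is smooth of the expected dimension.

Finally, a base point of $V_l$ on $C'\setminus p$ lies on all of the divisors $Z_x+D_{l+1}+\cdots+D_{l(x)}$ with $l(x)\ge l$. These avoid the node, and there are no base points on $C\setminus p_0$ or on $R^\circ$. So the base point must specialize to $p$. This is impossible, because each $s'_x$ generates $\cL(\delta'_xp)$ in a neighborhood of $p$ in $\cC$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:schedule_nice}]
By Lemma \ref{lem:tangent}, each step of the schedule increases $\rho(\bS)$ by at most its freedom. The total increase is $\rho_\bullet$, which is also the total freedom, by \eqref{eq:freedom}. Hence, equality holds at every step. By Lemma \ref{lem:smoothing} and induction, the final shape is realizable, and Lemma \ref{lem:final} applies.
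\end{proof}

\section{Reductions}\label{sec:reductions}

For $0\le i\le j\le m$, write
\[
\mu(i,j):=a_ic_i+\sum_{i<l\le j}(a_le_l-k_l)=g-\rho_{[i,j]}.
\]
What remains is a combinatorial statement.

\begin{proposition}\label{prop:schedule_exists}
If the data are complete and $\mu(i,j)\le g$ for all $i\le j$, then a schedule exists.
\end{proposition}

In this section, we deduce Theorem \ref{thm:main} from Proposition \ref{prop:schedule_exists}, and reduce the proposition to the case $c_0\ge2$.

\subsection{Reduction to complete data}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:schedule_exists}]
By Lemma \ref{lem:necessity}, it suffices to show that (c) implies (a). Keep $g$ and the $d_l$ fixed, and define
\[
\tilde c_l:=\max(0,c_0,\ldots,c_l),\qquad \tilde a_l:=a_l+\tilde c_l-c_l.
\]
Define $\tilde b_l,\tilde e_l,\tilde\mu$ accordingly, so that $k_l=\tilde b_l+\tilde e_l$. Call $l$ a \emph{record} if $c_l>\max(0,c_0,\ldots,c_{l-1})$. If $l$ is a record, then $(\tilde a_l,\tilde c_l)=(a_l,c_l)$. For $l\ge1$, we have $\tilde b_l\ge b_l\ge1$ if $l$ is a record, and $(\tilde b_l,\tilde e_l)=(k_l,0)$ otherwise.

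We claim that $\tilde\mu(i,j)\le g$. Note that
\[
\tilde\mu(i-1,j)-\tilde\mu(i,j)=\tilde b_i\tilde c_{i-1}-k_i.
\]
If $\tilde c_i=0$, then $\tilde\mu(i,i)=0$, and $\tilde\mu(i,j)\le\tilde\mu(i+1,j)$ for $j>i$. If $\tilde c_i\ge1$ and $i$ is not a record, then $\tilde\mu(i,j)\le\tilde\mu(i-1,j)$. If $j>i$ is not a record, then $\tilde\mu(i,j)\le\tilde\mu(i,j-1)$. We may therefore assume that $i$ and $j$ are records. Then \eqref{eq:rho} gives $\tilde\mu(i,j)=g-\rho_I$, where $I$ is the set of records in $[i,j]$. This proves the claim.

A level with $\tilde b_l=0$ has $k_l=0$ and repeats the previous level. Deleting such levels leaves complete data, for an iterated blow-up $\widetilde X$. By Propositions \ref{prop:schedule_exists} and \ref{prop:schedule_nice}, there is a nice map $\tilde f\colon C\to\widetilde X$. Restoring the repeated levels, we get nested base-point-free series $\widetilde V_l\subset H^0(L_l)$ of dimensions $\tilde a_l\ge a_l$.

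Choose a general subspace $V_m\subset\widetilde V_m$ of dimension $a_m\ge2$; it generates $L_m$. Given $V_l$, choose a general subspace $V_{l-1}\subset\widetilde V_{l-1}$ of dimension $a_{l-1}>a_l$ containing it. Then $V_{l-1}$ has no base point on $D_l$, so generates $L_{l-1}$. We obtain a non-degenerate map $f\colon C\to X$ of the required degree. It is the composition of $\tilde f$ with a rational map $\widetilde X\dashrightarrow X$, which is regular along $\tilde f(C)$ and is a linear projection near a general point of $\tilde f(C)$. Thus, $\tilde f^*T_{\widetilde X}\to f^*T_X$ has torsion cokernel, and $H^1(C,f^*T_X)=0$.
\end{proof}

\subsection{Levels with $c_l\le1$}

\begin{lemma}\label{lem:small_c}
It suffices to prove Proposition \ref{prop:schedule_exists} when $c_0\ge2$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$, take $g$ elliptic steps, and let level $0$ move in $a_0c_0$ of them. Suppose that $m\ge1$ and $c_0\le1$, and take a schedule for the levels $1,\ldots,m$. Divide the moves of level $1$, in order, into $c_1$ \emph{passes} of $a_1$ moves. We must supply the moves of level $0$ and the shifts of level $1$, and check \eqref{eq:nested} for $l=1$.

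If $c_0=0$, insert $b_1$ rational steps shifting level $1$ at the start, and one more after each pass. The left side of \eqref{eq:nested} then stays inside $[0,a_0-1]$.

If $c_0=1$, let level $0$ move together with level $1$ throughout the first pass. There are $g-a_1\ge b_1$ other elliptic steps, because $a_0=\mu(0,0)\le g$. In the first $b_1$ of them, let level $0$ move and level $1$ shift. Insert a rational step shifting level $1$ after each pass other than the first.

Suppose that $\tau$ of the $b_1$ chosen steps have been taken. While $N_1\le a_1$, the two sides of \eqref{eq:nested} are obtained from $[\tau-1,\tau+a_1-1]$ and $[-1,a_0-1]$ by deleting the same element $\tau+N_1-1$. So the inclusion holds, and the pivots agree during the first pass. Once $N_1>a_1$, we have $\tau\ge1$, the left side lies in $[\tau-2,\tau+a_1-2]$, and the right side contains $[-1,\tau+a_1-2]$.

In both cases, we have added $k_1$ shifts and $b_1c_0$ active blocks, as Definition \ref{def:step} requires.
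\end{proof}

\section{Schedules}\label{sec:schedules}

In this section, the data are complete, $c_0\ge2$, and $\mu(i,j)\le g$ for all $i\le j$. We construct a schedule by adding the levels in the order $0,1,\ldots,m$.

\subsection{Desiderata}\label{sec:desiderata}

Divide the moves of level $l$, in order, into $c_l$ \emph{passes} of $a_l$ moves. For each $l\ge1$, we will choose an integer $\nu_l$ with $1\le\nu_l<c_{l-1}$. The passes of level $l$ will be of two kinds.
\begin{itemize}
\item There are $c_{l-1}$ \emph{shared} passes. Level $l$ moves along with the first $a_l$ moves of each of the first $\nu_l$ passes of level $l-1$, and along with the last $a_l$ moves of each later pass. Level $l$ does not shift during a shared pass.
\item There are $e_l$ \emph{own} passes, which take place outside of the shared passes.
\end{itemize}

Consider a moment between two steps at which no shared pass of level $l$ is in progress. Let $\kappa$ be the number of shared passes completed, and put
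\[
w:=N_{l-1}-a_{l-1}\kappa,\qquad \theta:=\sigma_l-\#\{\text{own passes of level $l$ completed}\}.
\]
Then $|w|\le b_l$, with $w\le0$ if $\kappa<\nu_l$ and $w\ge0$ if $\kappa>\nu_l$. Let $\iota=1$ if an own pass of level $l$ is in progress, and $\iota=0$ otherwise.

\begin{lemma}\label{lem:criterion}
Suppose that, at every such moment,
\begin{equation}\label{eq:criterion}
\max(w,0)+\iota\le\theta\le b_l+\min(w,0).
\end{equation}
Then \eqref{eq:nested} holds for $l$ at all times, and levels $l-1$ and $l$ have the same pivot at each move of a shared pass.
\end{lemma}

\begin{proof}
Add $\kappa$ to both sides of \eqref{eq:nested}. The left side then lies in $[\theta-\iota,\theta+a_l-1]$, and the right side contains $[\max(w,0),a_{l-1}-1+\min(w,0)]$. This gives the inclusion outside of the shared passes.

The number $\theta$ is constant during a shared pass. Each of the first $\nu_l$ shared passes ends with $w=-b_l$, so has $\theta=0$. Each later one begins with $w=b_l$, so has $\theta=b_l$. In either case, the moves of the pass lower the same elements $\theta-\kappa,\ldots,\theta+a_l-1-\kappa$ on both sides of \eqref{eq:nested}, which preserves the inclusion.
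\end{proof}

\subsection{Construction}\label{sec:construction}

Of the $k_l=e_l+b_l$ shifts of level $l$, one will be attached to each own pass. The other $b_l$ are called \emph{tokens} of level $l$. Tokens not needed by level $l$ are kept in a \emph{stock}, for use by later levels.

We first build a list of elliptic steps, and insert the rational steps at the end. After levels $0,\ldots,l$ have been added, we will have the following.
\begin{enumerate}
\item[(W1)] Each pass of level $l$ consists of consecutive steps. Two successive passes of level $l$ are distinguished, and the possibly empty sequence of steps between them is called the \emph{window}.
\item[(W2)] The window consists of \emph{left} steps followed by \emph{right} steps. Define the \emph{rank} of a step of the window to be one more than the largest level that moves in it. Ranks weakly decrease along the left steps, and weakly increase along the right steps.
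\item[(W3)] For each right step, the stock contains a \emph{reserved} token, whose level is the rank of that step. The other tokens in the stock are \emph{spare}.
\item[(W4)] For every $j$, the following number is non-negative:
\begin{align*}
\Delta_j:={}&\#\{\text{left steps of rank}\le j\}-\#\{\text{right steps of rank}\le j\}\\
&-2\,\#\{\text{spare tokens of level}\le j\}.
\end{align*}
\end{enumerate}

For $l=0$, take $a_0c_0$ steps in which level $0$ moves. The stock is empty, and the window is the empty one between the first two passes. This is where we use $c_0\ge2$. Level $l\ge1$ is added in four stages. A \emph{new step} will mean an inserted step in which only level $l$ moves and nothing shifts.

\smallskip
\emph{Stage 1: shared passes.} Define $\nu_l$ by letting the window lie between passes $\nu_l$ and $\nu_l+1$ of level $l-1$, and add the shared passes as in \S\ref{sec:desiderata}. Enlarge the window by the last $b_l$ steps of pass $\nu_l$, as left steps, and by the first $b_l$ steps of pass $\nu_l+1$, as right steps. All of these have rank $l$. Add the $b_l$ tokens of level $l$ to the stock, reserved for the added right steps. Properties (W2)--(W4) still hold.

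\smallskip
\emph{Stage 2: own passes in the window.} As long as the stock is non-empty and fewer than $e_l$ own passes have been placed, place an own pass, working backward in time. Each move is put on the last step of the window, and this step is then removed from the window.
\begin{enumerate}
\item[(i)] The final move of the pass is accompanied by the shift of level $l$ attached to the pass. If its step is a right step, then the token reserved for that step becomes spare.
\item[(ii)] For each earlier move, we \emph{spend} a token: we remove it from the stock, and let its level shift in that step. On a right step, we spend the reserved token. On a left step, we spend a spare token of least level.
\item[(iii)] If the stock runs out before the pass is complete, the missing moves are inserted as new steps immediately before its final move.
\end{enumerate}
Since $a_l\ge2$ and (i) spends no token, (ii) is performed at least once for each pass. In particular, a token is spent on the first move of each of these passes.

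\begin{lemma}\label{lem:sweep}
In Stage 2, the window is non-empty whenever a step is needed, and the level of a spent token is at least the rank of its step. Properties (W2)--(W4) hold after each pass is placed.
\end{lemma}

\begin{proof}
Properties (W2) and (W3) are clearly preserved. When a pass is started, the stock is non-empty, and hence so is the window, by (W3) and (W4). If (i) uses a step of rank $j_1$, then it lowers $\Delta_j$ by one for $j\ge j_1$, and leaves the other $\Delta_j$ unchanged. It remains to show that each subsequent operation (ii) is possible and leaves all $\Delta_j\ge0$.

If a right step remains, then (i) also used a right step, and the last remaining one has rank $j_0\le j_1$. Using it raises $\Delta_j$ by one for all $j\ge j_0$.

Otherwise, all tokens in the stock are spare. Let $j_0$ be their least level. From $\Delta_{j_0}\ge-1$, we see that there is a left step of rank at most $j_0$. By (W2), the last step of the window is one. Using it raises $\Delta_j$ by one for $j\ge j_0$. For $j<j_0$, the expression for $\Delta_j$ has no negative terms.
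\end{proof}

\emph{Stage 3: the remaining own passes.} If own passes remain to be placed, then the stock is empty. Call a step a \emph{host} if level $l$ does not move in it at the end of Stage 2. Assign the remaining passes to distinct hosts for as long as possible.
\begin{itemize}
\item If the host precedes shared pass $\nu_l+1$, put the first move and the attached shift on the host. Insert the other moves as new steps immediately after it.
\item Otherwise, put the last move and the attached shift on the host. Insert the other moves as new steps immediately before it.
\end{itemize}
If the hosts run out, append the other passes to the end of the list as new steps, and postpone their attached shifts.

\smallskip
\emph{Stage 4: the new window.} If the stock is non-empty, keep what remains of the window. It lies between shared pass $\nu_l$ and the next pass of level $l$. If the stock is empty, then some pass was placed in Stage 2, and the first one placed is immediately followed by shared pass $\nu_l+1$. Take the empty window between these two passes. In both cases, (W1)--(W4) hold.

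\smallskip
Once all levels have been added, we perform the outstanding shifts by rational steps. A postponed shift is inserted immediately after its pass. A token of level $l$ still in the stock is spent immediately after pass $\nu_l$ of level $l-1$.

\subsection{Conclusion}

\begin{lemma}\label{lem:verify}
The inequalities \eqref{eq:criterion} hold for every level $l\ge1$.
\end{lemma}

\begin{proof}
Write $b=b_l$ and $\nu=\nu_l$. Let $\tau$ be the number of tokens of level $l$ spent up to the given moment. Apart from those spent in rational steps, these tokens lie on distinct steps of the window of Stage 1 for level $l$. Indeed, steps added to the window by later levels have rank greater than $l$, so Lemma \ref{lem:sweep} excludes them. Hence, $\tau=0$ if $\kappa<\nu$, and $\tau=b$ if $\kappa>\nu$.

Suppose that $\kappa=\nu$. If $w<0$, then only $b+w$ steps of that window have been taken, and if $w>0$, then only $b-w$ remain. The rational steps spending tokens of level $l$ occur when $w=0$. In all cases, therefore,
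\[
\max(w,0)\le\tau\le b+\min(w,0).
\]
This proves \eqref{eq:criterion} whenever $\iota=0$ and $\theta=\tau$. The other moments are of three kinds.

\emph{A pass from Stage 2 is in progress.} Here $\theta=\tau$, and we need $\tau\ge\max(w,0)+1$. If $w>0$, this holds because the last step of the window has not yet been taken, and carries no token of level $l$.

For $w\le0$, let $s$ be the step of the first move of the chronologically earliest pass from Stage 2. It suffices to show that some token of level $l$ is spent no later than $s$. If $s$ belongs to pass $\nu$ of level $l-1$, then it has rank $l$, so its token has level $l$. Suppose that it does not. The first operation of Stage 2 created a spare token of level $l$. If a spare token of level $l$ survives Stage 2, then it is eventually spent either on a remaining left step or immediately after pass $\nu$, so before $s$. If none survives, then spending the last one emptied the stock, because spare tokens are spent only when no right steps remain, and in increasing order of level. That token was then spent on $s$.

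\emph{A pass with a host is in progress.} In this case, all right steps and all tokens were used in Stage 2. If the host precedes shared pass $\nu+1$, then $\tau=0$, $\theta=1$ and $w\le0$. Moreover, $w>-b$ once the host step has been taken, by (W1) for level $l-1$. If the host comes later, then $\theta=\tau=b$, and likewise $0\le w<b$ before the host step is taken. In both cases, \eqref{eq:criterion} holds.

\emph{An appended pass is in progress or awaits its shift.} Here $w=0$, and $(\theta,\iota)$ is $(b,1)$ or $(b-1,0)$.
\end{proof}

\begin{lemma}\label{lem:length}
The number of elliptic steps in the list equals $\mu(i,j)$ for some $i\le j$.
\end{lemma}

\begin{proof}
Let $T_l$ be the number of steps and $z_l$ the number of tokens in the stock, after level $l$ has been added. We have $(T_0,z_0)=(\mu(0,0),0)$. If the hosts run out for level $l$, then level $l$ moves in every step, and $(T_l,z_l)=(\mu(l,l),0)$.

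Otherwise, exactly $e_l+(z_{l-1}+b_l-z_l)$ of the $a_le_l$ moves of the own passes are put on existing steps. Therefore,
\[
T_l-z_l=T_{l-1}-z_{l-1}+a_le_l-k_l.
\]
By induction, $T_l-z_l=\mu(i,l)$ for some $i\le l$. If $z_l>0$, then no step was inserted for level $l$, so $T_l=T_{l-1}$. Taking $j$ to be the largest index with $z_j=0$, we get $T_m=T_j=\mu(i,j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:schedule_exists}]
By Lemma \ref{lem:small_c}, we may assume that $c_0\ge2$, and apply the construction of \S\ref{sec:construction}. By Lemma \ref{lem:length}, it has at most $g$ elliptic steps. Append elliptic steps with no moves or shifts until there are exactly $g$. Level $l$ moves $a_lc_l$ times and shifts $k_l$ times, and \eqref{eq:nested} holds throughout, by Lemmas \ref{lem:criterion} and \ref{lem:verify}.

It remains to examine the blocks. A move in a shared pass of level $l$ lies in the same block as the move of level $l-1$, and has the same pivot, by Lemma \ref{lem:criterion}. A move in an own pass of level $l$ is either on a new step, or is accompanied by a shift at a level $j\le l$ that exceeds every level moving in that step so far, by Lemma \ref{lem:sweep}. Thus, no level shifts twice in one step, and the least moving levels of the active blocks correspond exactly to the moves of level $0$ and of the own passes. It follows that the pivots agree within each block, and that there are $a_0c_0+\sum a_le_l$ active blocks. We have constructed a schedule, which also completes the proof of Theorem \ref{thm:main}.
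\end{proof}

\begin{example}
In Example \ref{eg:intro} with $g=14$, we have $(a_0,a_1,a_2)=(4,3,2)$ and $(c_0,c_1,c_2)=(3,4,6)$. The construction can be carried out with no rational steps, as follows. We list the moving levels of each elliptic step, with a bar in front of each level that shifts:
\[
012,\ \ 012,\ \ 01|2,\ \ 2,\ \ 0|12,\ \ 12,\ \ 0|1|2,\ \ 01|2,\ \ 012,\ \ 012,\ \ 0,\ \ 01,\ \ 012,\ \ 012.
\]
All $19$ blocks are active, in agreement with $\rho_\bullet=0$.
\end{example}

\end{document}
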